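\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\BV}{\mathrm{BV}_+}
\newcommand{\BVc}{\mathrm{BV}_{+,c}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Open Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title[Koplienko Functions of Trace Class Perturbations]{The Koplienko Spectral Shift Functions\\ of Trace Class Perturbations}
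\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which functions occur as the Koplienko spectral shift function (KoSSF) $\eta$ of bounded self-adjoint operators $A,B$ with $A-B$ trace class. We prove:
(i) that every nonnegative function of bounded variation and compact support occurs, which answers a question of Gesztesy, Pushnitski, and Simon;
(ii) that one can take $A\geq B$ if and only if $\sup_{t>\lambda}(\eta(\lambda)-\eta(t))/(t-\lambda)$ is integrable;
(iii) that Krein's function $\xi$ can be prescribed together with $\eta$, the only constraint being that $\xi$ vanish where $\eta$ does; and
(iv) that for unbounded operators, and for the ideals $\calI_p$ with $p<1$, the class of KoSSFs is not even invariant under bi-Lipschitz changes of variable.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

In 1984, Koplienko \cite{Kop} attached to self-adjoint operators $A,B$ whose difference $X=A-B$ lies in the Hilbert--Schmidt class $\calI_2$ an integrable function $\eta=\eta(\,\cdot\,;A,B)\geq0$ such that, for suitable $f$,
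\[
\tr\Big(f(A)-f(B)-\frac{d}{d\alpha}f(B+\alpha X)\Big|_{\alpha=0}\Big)=\int_\bbR f''(\lambda)\eta(\lambda)\,d\lambda .
\]
As in Gesztesy--Pushnitski--Simon \cite{GPS}, we call $\eta$ the KoSSF. We write KrSSF for the spectral shift function $\xi$ of Krein \cite{Kr}, which is defined when $X$ lies in the trace class $\calI_1$.

The inverse problem for $\eta$ was raised in \cite{GPS}. Let $\eta(\calI_p)$ be the set of KoSSFs of bounded $A,B$ with $X\in\calI_p$. Theorem~6.1 of \cite{GPS} states that $\eta(\calI_2)$ contains every nonnegative Riemann integrable function of compact support. About $\eta(\calI_1)$, it is shown there that its elements have bounded variation, and that it contains the compactly supported sums $\sum_n|I_n|\chi_{I_n}$ over intervals with $\sum_n|I_n|<\infty$. Open Question~11.4 of \cite{GPS} asks which functions of bounded variation belong to $\eta(\calI_1)$. Later work has treated spectral shift functions of higher order \cite{DS,PSS}, the unitary case \cite{PS}, and the question of when such functions vanish identically \cite{SZ}, but we know of no further result on $\eta(\calI_1)$.

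Our main result, Theorem~\ref{Tmain}, answers the question:
\begin{equation}\label{1.1}
\eta(\calI_1)=\{\eta\geq0 \mid \eta\text{ has bounded variation and compact support}\}.
\end{equation}
If $\eta$ has total variation $V$ and $\{\eta>0\}$ has measure $L$, the perturbation we construct has trace norm at most $4V+10\sqrt{VL}$. Up to the constants, no better bound in terms of $V$ and $L$ is possible.

We build $A$ and $B$ as direct sums, as is done in \cite{GPS}. The summands used there commute, and this cannot give \eqref{1.1}. For if $AB=BA$ and $X\in\calI_1$, then $A$ and $B$ are simultaneously diagonal on $(\ker X)^\perp$. By \eqref{2.2} below, $d\eta$ then has no singular continuous part and $\eta'$ is an integer a.e. Our summands come instead from a solution of the inverse problem in rank one, which rests on the conformal map $w\mapsto w-\log(1+w)$.

We go beyond \eqref{1.1} in three ways. First, we settle the case $X\geq0$, where the answer is different. It involves the one-sided maximal function
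\begin{equation}\label{1.2}
M\eta(\lambda)=\sup_{t>\lambda}\frac{\eta(\lambda)-\eta(t)}{t-\lambda}.
\end{equation}
By Theorem~\ref{Tpos}, a right continuous function in the class \eqref{1.1} comes from a positive trace class perturbation if and only if $M\eta\in L^1(\bbR)$.

Second, every real integrable function of compact support is a KrSSF (see \cite[Appendix]{GPS}), so one can ask how $\xi$ and $\eta$ constrain each other. By Theorem~\ref{Tjoint}, the only constraint is that $\xi=0$ a.e.\ on $\{\eta=0\}$.

Third, we show that \eqref{1.1} has no simple analog for unbounded operators, or for $\calI_p$ with $p<1$. We do not describe the possible $\eta$'s in these two cases. But Theorem~\ref{Tneg} shows that no condition which is stable under bi-Lipschitz changes of variable can describe them.

Section~\ref{s2} collects what we need about $\eta$, and Section~\ref{s3} treats rank one. We prove \eqref{1.1} in Section~\ref{s4}. Sections~\ref{s5}--\ref{s7} contain the three further results, and Section~\ref{s8} lists open problems.

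Hilbert spaces are complex and separable. We write $\|\cdot\|_p$ for the (quasi)norm of $\calI_p$, $s_j(\cdot)$ for singular values, $E_B$ for the spectral measure of $B$, and $C$ for absolute constants. Our reference for trace ideals and for $\det_2$ is \cite{STI}.

\section{Positivity and Zeros of $\eta$}\label{s2}

By a \emph{pair} we mean self-adjoint operators $A=B+X$ and $B$ with $X\in\calI_1$. They may be unbounded unless we speak of a \emph{bounded pair}. By Krein's theorem (see \cite[Ch.~8]{Ya}), there is a unique real $\xi\in L^1(\bbR)$ with
\begin{equation}\label{2.1}
\det(I+X(B-z)^{-1})=\exp\Big(\int_\bbR\frac{\xi(\lambda)\,d\lambda}{\lambda-z}\Big),\quad z\in\bbC_+ .
\end{equation}
It obeys $\int\xi=\tr X$, $\|\xi\|_{L^1}\leq\|X\|_1$, and
\[
\tr((B-z)^{-1}-(A-z)^{-1})=\int_\bbR(\lambda-z)^{-2}\xi(\lambda)\,d\lambda ,
\]
and it vanishes a.e.\ off any interval containing $\sigma(A)\cup\sigma(B)$. Put
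\begin{equation}\label{2.2}
\mu(\cdot)=\tr(XE_B(\cdot)),\qquad \eta(\lambda)=\mu((-\infty,\lambda])-\int_{-\infty}^\lambda\xi(t)\,dt .
\end{equation}
For bounded pairs, this is the right continuous version of the KoSSF \cite[Thm.~2.4]{GPS}. We take it as the definition in general. Clearly, $\eta(\pm\infty)=0$ and $\Var\eta\leq2\|X\|_1$. Both $\xi$ and $\eta$ are additive under countable direct sums with $\sum_n\|X_n\|_1<\infty$. The function
\[
\Phi_\eta(z)=\int_\bbR\frac{d\eta(\lambda)}{\lambda-z}=\int_\bbR\frac{\eta(\lambda)\,d\lambda}{(\lambda-z)^2},\quad z\in\bbC_+,
\]
determines $\eta$, and by \eqref{2.1} and \eqref{2.2},
\begin{equation}\label{2.3}
{\det}_2(I+X(B-z)^{-1})=e^{-\Phi_\eta(z)} .
\end{equation}

Let $\nu$ be the positive measure on $\bbR^2$ given by
$\nu(\Delta\times\Delta')=\|E_A(\Delta)XE_B(\Delta')\|_2^2$; see \cite{BS}. Representations like the next one are known (cf.\ \cite{DS}).

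\begin{lemma}\label{L2.1}
For every pair and every bounded Borel function $g$,
\begin{equation}\label{2.4}
\int_\bbR g\eta\,d\lambda=\int_{\bbR^2}\int_0^1(1-t)\,g(y+t(x-y))\,dt\,d\nu(x,y).
\end{equation}
\end{lemma}

\begin{proof}
The right side is $\int g\,dm$ for a finite positive measure $m$. With $R_A=(A-z)^{-1}$ and $R_B=(B-z)^{-1}$,
\begin{equation}\label{2.5}
\Phi_\eta'(z)=\tr(R_A-R_B+R_BXR_B)=\tr(R_BXR_AXR_B).
\end{equation}
This equals $\int(x-z)^{-1}(y-z)^{-2}d\nu=2\int(\lambda-z)^{-3}dm(\lambda)$. Integrating from $i\infty$ gives $\Phi_\eta(z)=\int(\lambda-z)^{-2}dm(\lambda)$. Taking imaginary parts and letting $\Ima z\downarrow0$, we see that $\eta$ and $m$ have the same distributional derivative. They coincide, since $m$ is finite and $\eta(\pm\infty)=0$.
\end{proof}

In particular, $\eta\geq0$, $\eta$ vanishes off any interval containing both spectra, and
\begin{equation}\label{2.6}
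2\int_\bbR\eta\,d\lambda=\|X\|_2^2 .
\end{equation}
The pair $(sA+c,sB+c)$, $s>0$, has KoSSF $s\eta((\lambda-c)/s)$. The \emph{reflected} pair $(-A,-B)$ has KoSSF $\eta(-\lambda)$ and KrSSF $-\xi(-\lambda)$, a.e.

Let $\BV$ be the set of nonnegative, integrable, right continuous functions of bounded variation on $\bbR$, and $\BVc$ the set of those with compact support. Thus $\eta\in\BV$ for every pair, and $\eta\in\BVc$ for every bounded pair.

\begin{lemma}\label{L2.2}
{\rm(a)} If $\eta(\lambda)=0$ and $\lambda$ is not an eigenvalue of $A$ or of $B$, then $E_A((\lambda,\infty))=E_B((\lambda,\infty))$.

{\rm(b)} $\xi=0$ a.e.\ on $\{\eta=0\}$.
\end{lemma}

\begin{proof}
(a) By \eqref{2.2}, $\eta$ is continuous at $\lambda$. In \eqref{2.4}, take $g=(2\varepsilon)^{-1}\chi_{(\lambda-\varepsilon,\lambda+\varepsilon)}$ and let $\varepsilon\downarrow0$. If $\lambda$ lies strictly between $x$ and $y$, the inner integral tends to $|x-\lambda|/(x-y)^2>0$. By Fatou's lemma, the set of such $(x,y)$ is $\nu$-null. So if $\Delta,\Delta'$ are bounded open intervals on opposite sides of $\lambda$, then $E_A(\Delta)XE_B(\Delta')=0$. This says that $E_A(\Delta)E_B(\Delta')$ intertwines the part of $B$ in $\Delta'$ with the part of $A$ in $\Delta$. It then intertwines their spectral measures, and so it is zero. The claim follows.

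(b) Let $Z$ be a compact set of points as in (a). For each component $\Delta$ of $\bbR\setminus Z$ we have $E_A(\Delta)=E_B(\Delta)$. So the pair is the direct sum of its parts in the $\Delta$'s and its part in $Z$. On the last part $A=B$, because the sets $Z\cap(\lambda,\infty)$, $\lambda\in Z$, generate the Borel subsets of $Z$. The KrSSF of the part in $\Delta$ vanishes a.e.\ off $\Delta$. Hence $\xi=0$ a.e.\ on $Z$, and (b) follows by inner regularity of Lebesgue measure.
\end{proof}

\section{Rank One Perturbations and a Conformal Map}\label{s3}

For the KrSSF, the inverse problem in rank one is solved by the exponential Herglotz representation \cite{Kr,AD}, that is, by inverting $\log(1+w)$. For the KoSSF, we invert
\[
\varphi(w)=w-\log(1+w),\quad w\in\bbC_+ .
\]
Let $\Omega=\{\zeta\in\bbC\mid\Ima\zeta>-\pi\}\setminus[0,\infty)$.

\begin{theorem}\label{T3.1}
A nonzero $\eta\in\BV$ is the KoSSF of a pair with $X\geq0$ of rank one if and only if $\Phi_\eta(\bbC_+)\subset\Omega$. In that case, $\tr X=(2\int\eta)^{1/2}$. If $\eta$ vanishes off $[a,b]$, one can take $\sigma(B)\subset[a,b]$.
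\end{theorem}

\begin{proof}
Since $\varphi'(w)=w/(1+w)$ has positive imaginary part, so does every difference quotient of $\varphi$ on $\bbC_+$. Thus $\varphi$ is univalent. As a map into the Riemann sphere, it extends continuously to $\overline{\bbC_+}\cup\{\infty\}$, with $\varphi(-1)=\varphi(\infty)=\infty$. It maps $(-1,\infty)$ onto $[0,\infty)$ and $(-\infty,-1)$ onto $\bbR-i\pi$. So $\varphi(\bbC_+)$ is a domain with the same boundary as $\Omega$. As $\Ima\varphi>-\pi$ on $\bbC_+$, this domain is $\Omega$. The only zero of the extended map is $w=0$.

Let $X=(u,\cdot\,)u\neq0$ and $F(z)=(u,(B-z)^{-1}u)$. The left side of \eqref{2.3} is $(1+F)e^{-F}$. Since $F$ and $\Phi_\eta$ vanish at $i\infty$, we get
\begin{equation}\label{3.1}
\Phi_\eta=\varphi\circ F .
\end{equation}
So the condition is necessary. The value of $\tr X$ is given by \eqref{2.6}.

Conversely, suppose $\Phi_\eta(\bbC_+)\subset\Omega$. Then $F=\varphi^{-1}\circ\Phi_\eta$ is a Herglotz function. As $y\to\infty$, $y^2\Phi_\eta(iy)\to-\int\eta$. Hence $F(iy)\to0$, and since $\varphi(w)\sim w^2/2$ at $0$, $y|F(iy)|$ has a finite limit. Therefore $F(z)=\int(\lambda-z)^{-1}d\mu(\lambda)$ for a finite positive measure $\mu$. Let $B$ be multiplication by $\lambda$ on $L^2(d\mu)$, and let $u=1$. By \eqref{3.1}, this pair has KoSSF $\eta$.

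If $\eta$ vanishes off $[a,b]$, then $\Phi_\eta(z)$ has a limit in $(0,\infty)$ as $z$ tends to any point of $\bbR\setminus[a,b]$. All limit points of $F(z)$ are then finite and real, so $\Ima F(z)\to0$. Thus $\supp\mu\subset[a,b]$.
\end{proof}

Call $\eta$ \emph{unimodal} if, for some $r$, it is nondecreasing on $(-\infty,r)$ and nonincreasing on $(r,\infty)$. Say that $\eta$ has \emph{slope at least $-c$} if $\eta(\lambda)+c\lambda$ is nondecreasing.

\begin{corollary}\label{C3.2}
Every nonzero unimodal $\eta\in\BV$ with slope at least $-1$ satisfies the condition of Theorem~\ref{T3.1}.
\end{corollary}

\begin{remark}
Nothing is assumed about the rising part of $\eta$. It may have jumps and a singular continuous component.
\end{remark}

\begin{proof}
Since $d\eta+d\lambda$ is a nonzero positive measure, $\Ima\Phi_\eta>-\pi$. Since $\int d\eta=0$,
\[
\Phi_\eta(z)=\frac1{r-z}\int_\bbR\frac{(r-\lambda)\,d\eta(\lambda)}{\lambda-z}.
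\]
The measure $(r-\lambda)\,d\eta$ is positive, with mass $\int\eta$. So both factors lie in $\bbC_+$, and their product is not in $[0,\infty)$.
\end{proof}

\section{Construction of Pairs with a Given KoSSF}\label{s4}

We cut $\eta$ into pieces to which Corollary~\ref{C3.2} applies, and take direct sums. All pieces lie between $0$ and $\eta$. So in each result of this section, $\sigma(B)\subset[a,b]$ if the given function vanishes off $[a,b]$.

\begin{lemma}\label{L4.1}
Let $c\in(0,1]\cup\bbN$. Let $d\geq0$ be right continuous with slope at least $-c$, and let $\ell=|\{d>0\}|<\infty$. Then $d$ is the KoSSF of a pair with $X\geq0$ and $\tr X\leq2\max(c,\sqrt c\,)\,\ell$.
\end{lemma}

\begin{proof}
For $c\in\bbN$ we can take $c$ copies of a pair with KoSSF $d/c$. So let $c\leq1$. The function $P(x)=x+d(x)/c$ is nondecreasing and right continuous. Let $U$ be the union of the open intervals $(x,P(x))$, $x\in\bbR$. If $t\in(x,P(x))$, then $P(t)\geq P(x)>t$. Hence $U\subset\{d>0\}$ and $|U|\leq\ell$.

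Let $(\alpha,\beta)$ be a component of $U$. For $t\in(\alpha,\beta)$,
\[
\alpha\leq\inf\{x\mid P(x)>t\}<t<P(t)\leq\beta .
\]
Pick $t_0\in(\alpha,\beta)$. For $k\geq0$, put $t_{k+1}=P(t_k)$ as long as $t_k<\beta$. For $k\leq0$, put $t_{k-1}=\inf\{x\mid P(x)>t_k\}$ as long as $t_k>\alpha$. Any two consecutive points obey
\begin{equation}\label{4.1}
P(t_k)\geq t_{k+1},\qquad P(x)\leq t_{k+1}\ \text{ for }x<t_k .
\end{equation}
So no interval $(x,P(x))$ contains two of the $t_k$, and they do not accumulate in $U$. Thus the intervals $I_k=(t_k,t_{k+1})$ fill $(\alpha,\beta)$ up to a countable set. Put
\[
u_k(x)=c\,|I_k\cap(x,P(x))| .
\]
The sum of the $u_k$, over all $k$ and all components, is $d$.

The function $u_k$ is right continuous, and nondecreasing on $(-\infty,t_k]$. By \eqref{4.1}, it equals $c(t_{k+1}-x)_+$ for $x\geq t_k$, and it vanishes for $x<t_{k-1}$. If $t_k=\alpha$, it vanishes for $x<\alpha$ because $\alpha\notin U$, and we set $I_{k-1}=\emptyset$. By Corollary~\ref{C3.2}, $u_k$ is the KoSSF of a positive rank one perturbation with trace
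\[
\Big(2\int u_k\Big)^{1/2}\leq\big(2c|I_k||I_{k-1}|+c|I_k|^2\big)^{1/2}\leq\sqrt c\,(|I_k|+|I_{k-1}|).
\]
These traces add up to at most $2\sqrt c\,|U|$.
\end{proof}

For $\eta\in\BV$, the function $M\eta$ of \eqref{1.2} is nonnegative and vanishes where $\eta$ does. It is measurable, since the supremum can be taken over any dense set of $t$'s.

\begin{proposition}\label{P4.2}
Let $\eta\in\BV$ and suppose that $M\eta$ and $\sqrt{M\eta}$ are integrable. Then $\eta$ is the KoSSF of a pair with $X\geq0$ and
\[
\tr X\leq4\int_\bbR M\eta\,d\lambda+7\int_\bbR\sqrt{M\eta}\,d\lambda .
\]
\end{proposition}

\begin{proof}
We use F.~Riesz's rising sun construction. For $c>0$, let
\[
\eta_c(x)=\inf_{t\geq x}\,[\eta(t)+c(t-x)] .
\]
This is right continuous in $x$ and nondecreasing in $c$. It tends to $0$ as $c\downarrow0$, and it equals $\eta(x)$ if $c\geq M\eta(x)$.

We claim that $d=\eta_{2c}-\eta_c\geq0$ has slope at least $-c$. Let $x<y$. Then $\eta_c(x)$ is either $\eta_c(y)+c(y-x)$ or the infimum over $t\in[x,y]$. In the first case, $\eta_{2c}(x)\leq\eta_{2c}(y)+2c(y-x)$ gives $d(x)\leq d(y)+c(y-x)$. In the second, using the same $t$'s in $\eta_{2c}(x)$ gives $d(x)\leq c(y-x)$. This proves the claim.

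Thus $\eta=\sum_{k\in\bbZ}d_k$ a.e., where $d_k=\eta_{2^{k+1}}-\eta_{2^k}$ has slope at least $-2^k$ and vanishes off $\{M\eta>2^k\}$. The direct sum of the pairs given by Lemma~\ref{L4.1} has
\[
\tr X\leq2\int_\bbR\ \sum_{k:\,2^k<M\eta(\lambda)}(2^k+2^{k/2})\,d\lambda\leq2\int_\bbR\big(2M\eta+(2+\sqrt2)\sqrt{M\eta}\,\big)d\lambda .\qedhere
\]
\end{proof}

We can now prove our main theorem.

\begin{theorem}\label{Tmain}
$\eta(\calI_1)=\BVc$. More precisely, let $\eta\in\BV$, $V=\Var\eta$, and $L=|\{\eta>0\}|<\infty$. Then $\eta$ is the KoSSF of a pair with
\begin{equation}\label{4.2}
\|X\|_1\leq4V+10\sqrt{VL},
\end{equation}
and $\sigma(B)\subset[a,b]$ if $\eta$ vanishes off $[a,b]$.
\end{theorem}

\begin{remarks}
1. Both terms in \eqref{4.2} are needed, for all $V$ and $L$. One always has $\|X\|_1\geq V/2$, and for $\eta=\frac V2\chi_{[0,L)}$, \eqref{2.6} gives $\|X\|_1\geq\|X\|_2=\sqrt{VL}$.

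2. A nonnegative Riemann integrable function of compact support is a.e.\ the sum of a series of nonnegative Lipschitz functions. So Proposition~\ref{P4.2} and \eqref{2.6} also yield \cite[Thm.~6.1]{GPS}, with the added conclusion that the Hilbert--Schmidt perturbation is positive.
\end{remarks}

\begin{proof}
We saw in Section~\ref{s2} that $\eta(\calI_1)\subset\BVc$. For the converse, write $\eta=v_+-v_-$, where $v_\pm(\lambda)=(d\eta)_\pm((-\infty,\lambda])$. Both functions rise from $0$ to $V/2$, and $v_+\geq v_-$. For $0<s<V/2$, let
\[
a_s=\min\{\lambda\mid v_+(\lambda)\geq s\},\qquad b_s=\min\{\lambda\mid v_-(\lambda)\geq s\}.
\]
Then $\lambda\in[a_s,b_s)$ if and only if $v_-(\lambda)<s\leq v_+(\lambda)$. Hence $\eta=\int_0^{V/2}\chi_{[a_s,b_s)}\,ds$, and each $[a_s,b_s)$ lies in $\{\eta>0\}$. We cut each of these rectangles along a diagonal. That is, $\eta=\eta^++\eta^-$, where
\[
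\eta^+(\lambda)=\int\frac{b_s-\lambda}{b_s-a_s}\,\chi_{[a_s,b_s)}(\lambda)\,ds,\qquad
\eta^-(\lambda)=\int\frac{\lambda-a_s}{b_s-a_s}\,\chi_{[a_s,b_s)}(\lambda)\,ds,
\]
and the integrals are over those $s$ with $a_s<b_s$.

We have $\eta^+\in\BV$ and $M\eta^+\leq\int(b_s-a_s)^{-1}\chi_{[a_s,b_s)}\,ds$. So $\int M\eta^+\leq V/2$, and $\int\sqrt{M\eta^+}\leq\sqrt{VL/2}$ by the Schwarz inequality. By Proposition~\ref{P4.2}, $\eta^+$ is the KoSSF of a pair with $\|X\|_1\leq2V+5\sqrt{VL}$.

The function $\eta^-(-\lambda)$ has a.e.\ the same form as $\eta^+$, with the intervals $[-b_s,-a_s)$. So $\eta^-$ is the KoSSF of a reflected pair obeying the same bound. Take the direct sum.
\end{proof}

\section{Positive Perturbations}\label{s5}

The last proof used perturbations of both signs. In general, this cannot be avoided.

\begin{theorem}\label{Tpos}
A function $\eta\in\BVc$ is the KoSSF of a bounded pair with $X\geq0$ if and only if $M\eta\in L^1(\bbR)$. Moreover, for every pair with $X\geq0$,
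\begin{equation}\label{5.1}
\int_\bbR M\eta\,d\lambda+\sup_{s>0}\,s\,|\{\sqrt{M\eta}>s\}|\leq C\tr X .
\end{equation}
\end{theorem}

\begin{remarks}
1. For $\eta\in\BVc$, the condition holds if $d\eta\geq-f\,d\lambda$ with $f\in L\log L$, by the Hardy--Littlewood theorem. Absolute continuity of $\eta$ is not enough. If $\eta(0)=0$ and $\eta(\lambda)=1/\log(1/|\lambda|)$ on $(-\frac12,0)$, then $M\eta(\lambda)\geq\eta(\lambda)/|\lambda|$ there, which is not integrable.

2. For unbounded operators, the sufficient condition of Proposition~\ref{P4.2} and the necessary condition \eqref{5.1} differ only in that $\sqrt{M\eta}$ lies in $L^1$ in the first, and in weak $L^1$ in the second.
\end{remarks}

We first prove \eqref{5.1} for matrices. Write $X=GG^*$ and
\begin{equation}\label{5.2}
K(z)=G^*(B-z)^{-1}G=\sum_b\frac{S_b}{b-z},\qquad S_b\geq0 .
\end{equation}
Every finite sum of this form arises from a matrix pair: take $B=\bigoplus_b bI$, and let $G$ be the column with entries $S_b^{1/2}$. The function $K$ determines $\mu$, $\xi$, and $\eta$. Indeed, $\mu=\sum_b(\tr S_b)\delta_b$, and for a.e.\ $t$,
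\begin{equation}\label{5.3}
\xi(t)=\#\{\text{negative eigenvalues of }I+K(t)\}.
\end{equation}
This is the Birman--Schwinger principle. It follows by counting the positive eigenvalues of
$\left(\begin{smallmatrix}B-t&G\\ G^*&-I\end{smallmatrix}\right)$ with each of its two Schur complements. Also, $\det_2(I+K)=e^{-\Phi_\eta}$.

Let $\psi(\sigma)=\min(\sigma^2,\sigma^{1/2})$ and $\Psi(Y)=\sum_j\psi(s_j(Y))$. From $\psi(2\sigma)\leq4\psi(\sigma)$ and Fan's inequality $s_{2j-1}(Y+Y')\leq s_j(Y)+s_j(Y')$, we get
\begin{equation}\label{5.4}
\Psi(Y+Y')\leq8\Psi(Y)+8\Psi(Y').
\end{equation}
We will compare $M\eta$ with
\[
g(\lambda)=\sup_{y>0}\Psi(K(\lambda+iy)).
\]
The first lemma is an estimate of Kolmogorov type. Closely related bounds for operator-valued Herglotz functions are due to Naboko \cite{Na}.

\begin{lemma}\label{L5.2}
$\int g\,d\lambda\leq C\tr X$, and $|\{g>s^2\}|\leq Cs^{-1}\tr X$ for $s>0$.
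\end{lemma}

\begin{proof}
Fix $s>0$ and let $W=K(K+is)^{-1}=I-is(K+is)^{-1}$. Since $\Ima K\geq0$, the rational function $W$ is bounded on $\bbC_+$. Moreover,
\[
(K+is)^*(\Rea W-W^*W)(K+is)=s\Ima K\geq0,
\]
and $\tr W(z)=i(sz)^{-1}\tr X+O(z^{-2})$ at infinity. Cauchy's theorem on large half disks gives
\[
\int_\bbR\|W(\lambda)\|_2^2\,d\lambda\leq\int_\bbR\Rea\tr W(\lambda)\,d\lambda=\pi s^{-1}\tr X .
\]
As $W$ is the Poisson integral of its boundary values, the Hardy--Littlewood theorem in $L^2$ gives
\[
\int_\bbR\sup_{y>0}\|W(\lambda+iy)\|_2^2\,d\lambda\leq Cs^{-1}\tr X .
\]
Next, $(K+is)^*(K+is)\leq2(K^*K+s^2)$, so $2WW^*\geq K(K^*K+s^2)^{-1}K^*$. Therefore, with $\sigma_j=s_j(K(\lambda+iy))$, the function
\[
g_s(\lambda)=\sup_{y>0}\sum_j\frac{\sigma_j^2}{\sigma_j^2+s^2}
\]
obeys $\int g_s\,d\lambda\leq Cs^{-1}\tr X$.

By keeping only $s\geq\max(1,\sigma)$, one sees that
\[
\psi(\sigma)\leq3\int_1^\infty\frac{\sigma^2}{\sigma^2+s^2}\,\frac{ds}{\sqrt s}.
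\]
So $g\leq3\int_1^\infty g_s\,s^{-1/2}ds$, which gives the first bound. If $g_s(\lambda)<\frac12$, then for every $y$ all $\sigma_j<s$, and $\sum_j\sigma_j^2\leq2s^2g_s(\lambda)$. Thus $g(\lambda)\leq s^2$. The second bound now follows from Chebyshev's inequality.
\end{proof}

\begin{lemma}\label{L5.3}
If $\lambda$ is not a pole of $K$, then $M\eta(\lambda)\leq Cg(\lambda)$.
\end{lemma}

\begin{proof}
Take $\lambda=0$ and fix $r>0$. We must show that $\eta(0)-\eta(r)\leq Crg(0)$.

\emph{Step 1: removing the large singular values.}
Let $n$ be the number of singular values of $K(ir)$ exceeding $\frac16$, and let $E$ be the spectral projection of $|K(ir)|$ for $[0,\frac16]$. On $\ran E$, put $K_1=EKE$, $S_b'=ES_bE$, and $T=K_1(ir)$. With $\tau=\|T\|_2$, we have
\begin{equation}\label{5.5}
\|T\|\leq\tfrac16,\qquad n+\tau^2\leq36\,g(0).
\end{equation}
Let $\xi_1$ be the KrSSF belonging to $K_1$. Since $E$ has corank $n$, \eqref{5.3} gives $\xi\leq\xi_1+n$. Also $\tr S_b'\leq\tr S_b$. So with $S=\sum_{0<b\leq r}S_b'$,
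\begin{equation}\label{5.6}
\eta(0)-\eta(r)\leq nr+\int_0^r\xi_1\,dt-\tr S .
\end{equation}

\emph{Step 2: removing the distant poles.}
Let $N(z)=\sum_{|b|\leq r}(b-z)^{-1}S_b'$, and let $\|\cdot\|_*$ denote either $\|\cdot\|$ or $\|\cdot\|_2$. If $|c_b|\leq\kappa r/(b^2+r^2)$ for all $b$, then $\sum_bc_bS_b'=\Gamma^*D\Gamma$ with $\Gamma^*\Gamma=\Ima T$ and $\|D\|\leq\kappa$. Hence $\|\sum_bc_bS_b'\|_*\leq\kappa\|T\|_*$. This gives
\begin{gather}
\|S\|_*\leq2r\|T\|_*,\qquad\|N(iy)\|_*\leq2ry^{-1}\|T\|_*\quad(y>0),\label{5.7}\\
\|(K_1-N)(iy)\|_*\leq3\|T\|_*\quad(0\leq y\leq r).\label{5.8}
\end{gather}
For \eqref{5.8}, apply the bound with $\kappa=2$ to $(K_1-N)(iy)-\Rea T$. Its coefficients are $-b/(b^2+r^2)$ for $|b|\leq r$, and $(r^2+iby)/[(b-iy)(b^2+r^2)]$ for $|b|>r$.

The self-adjoint matrix $H=(K_1-N)(0)$ has $\|H\|\leq\frac12$ and $\|H\|_2\leq3\tau$. So $Q=(I+H)^{-1/2}$ has $\|Q\|^2\leq2$ and $\|Q^2-I\|_2\leq6\tau$. The function $K_2=QNQ$ is again of the form \eqref{5.2}. Let $\xi_2$ and $\eta_2$ belong to it. Since $K_1-N$ is nondecreasing on $[0,r]$,
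\[
Q(I+K_1(t))Q\geq Q(I+H+N(t))Q=I+K_2(t)
\]
there, away from the poles. Thus $\xi_1\leq\xi_2$ a.e.\ on $(0,r)$. By \eqref{5.7}, $\tr(QSQ)-\tr S\leq12r\tau^2$. Finally, since $\eta_2\geq0$,
\[
\int_0^r\xi_2\,dt-\tr(QSQ)=\eta_2(0)-\eta_2(r)\leq\eta_2(0).
\]
So \eqref{5.6} gives
\begin{equation}\label{5.9}
\eta(0)-\eta(r)\leq nr+12r\tau^2+\eta_2(0).
\end{equation}

\emph{Step 3: estimating $\eta_2(0)$.}
The function $\eta_2$ is continuous at $0$, and $\Rea\Phi_{\eta_2}(iy)$ is the $y$-derivative of $\int y(t^2+y^2)^{-1}\eta_2(t)\,dt$. Hence
\[
\pi\eta_2(0)=\lim_{\varepsilon\downarrow0}\int_\varepsilon^\infty\log|{\det}_2(I+K_2(iy))|\,dy .
\]
Let $h(\sigma)=\sigma^2$ for $\sigma\leq1$ and $h(\sigma)=2\sigma-1$ for $\sigma\geq1$. Then $h$ is convex and increasing, and $\log|(1+w)e^{-w}|\leq2h(|w|)$. By Weyl's inequality between eigenvalues and singular values,
\[
\pi\eta_2(0)\leq2\int_0^\infty\sum_jh(s_j(K_2(iy)))\,dy .
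\]
For $y\geq r$, the sum is at most $\|K_2(iy)\|_2^2\leq16r^2\tau^2y^{-2}$, by \eqref{5.7}. For $y<r$, \eqref{5.5} and \eqref{5.7} give $\|K_2(iy)\|\leq r/y$, so the sum is at most $2(r/y)^{1/2}\Psi(K_2(iy))$. In this range, \eqref{5.4} and \eqref{5.8} give
\[
\Psi(K_2(iy))\leq8\Psi(QK_1(iy)Q)+8\|Q(K_1-N)(iy)Q\|_2^2\leq32g(0)+288\tau^2 .
\]
Integrating over $y$ and using \eqref{5.5}, we get $\eta_2(0)\leq Crg(0)$. With \eqref{5.5} and \eqref{5.9}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tpos}]
If $\eta\in\BVc$, then $M\eta$ has compact support. So $M\eta\in L^1$ implies $\sqrt{M\eta}\in L^1$, and Proposition~\ref{P4.2} gives sufficiency.

It remains to prove \eqref{5.1}. For matrices, it follows from the two lemmas. In general, let $X_n\geq0$ be finite rank spectral truncations of $X$ with $X_n\to X$ in $\calI_1$. Let $B_n=f_n(B)$, where $f_n$ takes finitely many real values and $f_n(x)\to x$ pointwise. The pair $(B_n+X_n,B_n)$ is the direct sum of a matrix pair and a pair of equal operators. So its KoSSF $\eta_n$ obeys \eqref{5.1}.

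Since $X_n(B_n-z)^{-1}\to X(B-z)^{-1}$ in $\calI_1$, \eqref{2.3} shows that $\Phi_{\eta_n}(z)\to\Phi_\eta(z)$ for $\Ima z$ large. By Helly's theorem, a subsequence of $\eta_n$ converges pointwise and boundedly. The limit is integrable by \eqref{2.6} and Fatou's lemma, and it has the same transform $\Phi$ as $\eta$. So it equals $\eta$ a.e. Along this subsequence, $M\eta\leq\liminf M\eta_n$ a.e., and \eqref{5.1} follows from Fatou's lemma.
\end{proof}

\section{Prescribing the KrSSF and the KoSSF Together}\label{s6}

\begin{theorem}\label{Tjoint}
Let $\xi\in L^1(\bbR)$ be real and let $\eta\in\BVc$. There is a bounded pair with KrSSF $\xi$ and KoSSF $\eta$ if and only if $\xi=0$ a.e.\ on $\{\eta=0\}$. With $V$ and $L$ as in Theorem~\ref{Tmain}, one can take
\[
\|X\|_1\leq\|\xi\|_{L^1}+C(V+\sqrt{VL}\,).
\]
\end{theorem}

\begin{remark}
Taking $\xi=0$, we see that every $\eta\in\BVc$ occurs for a pair whose perturbation determinant \eqref{2.1} is identically $1$.
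\end{remark}

We first realize a given KrSSF with a negligible KoSSF.

\begin{lemma}\label{L6.2}
Let $\eta\in\BVc$ and $\varepsilon>0$. Let $\zeta\in L^1(\bbR)$ be real and vanish a.e.\ on $\{\eta=0\}$. There is a pair with KrSSF $\zeta$, $\|X\|_1=\|\zeta\|_{L^1}$, and $\sigma(B)\subset\supp\eta$, whose KoSSF $e$ obeys $e\leq\eta/2$ and $\Var e\leq\varepsilon$.
\end{lemma}

\begin{proof}
Up to a countable set, $\{\eta>0\}$ is a countable union of compact intervals on each of which $\inf\eta>0$. So $\zeta=\sum_{j\geq1}\zeta_j$, where the $\zeta_j$ live on disjoint sets, and each is bounded, of one sign, and zero off one such interval $J_j$. It suffices to realize each $\zeta_j$ with trace norm $\|\zeta_j\|_{L^1}$, with $\sigma(B)\subset J_j$, and with a KoSSF $e_j$ that vanishes off $J_j$ and has arbitrarily small variation. For then we can arrange that $e_j\leq2^{-j-1}\eta$ and $\Var e_j\leq2^{-j}\varepsilon$. By reflection, we may assume $\zeta_j\geq0$. We drop the index $j$.

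For an integer $N>\|\zeta\|_\infty$, the function
\[
F_N(z)=\exp\Big(\frac1N\int_\bbR\frac{\zeta(\lambda)\,d\lambda}{\lambda-z}\Big)-1
\]
is Herglotz, and is analytic and real on $\bbR\setminus J$. By its behavior at infinity, $F_N(z)=\int(\lambda-z)^{-1}d\mu_N(\lambda)$ for a positive measure $\mu_N$ on $J$ of mass $\|\zeta\|_{L^1}/N$. The rank one pair on $L^2(d\mu_N)$ used in Theorem~\ref{T3.1} has KrSSF $\zeta/N$. The direct sum of $N$ copies has KrSSF $\zeta$, and its KoSSF obeys $de=N\,d\mu_N-\zeta\,d\lambda$. So $e$ vanishes off $J$.

The a.c.\ part of $N\mu_N$ has density $\rho_N(\lambda)=N\pi^{-1}\Ima F_N(\lambda+i0)$, which tends to $\zeta$ a.e.\ as $N\to\infty$. Since $\int de=0$, we have $\Var e=2\int(\zeta-\rho_N)_+\,d\lambda$. This tends to $0$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tjoint}]
Necessity is Lemma~\ref{L2.2}(b). For sufficiency, we may assume $\eta\neq0$. Put $\eta_0=\eta$ and $\zeta_0=\xi$. Suppose we have $\eta_n\in\BVc$ with the same zero set as $\eta$ and $\Var\eta_n\leq2^{-n}V$, and $\zeta_n\in L^1$ vanishing a.e.\ on that set.

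By Lemma~\ref{L6.2}, there is a pair with trace norm $\|\zeta_n\|_{L^1}$, KrSSF $\zeta_n$, and KoSSF $e_n\leq\eta_n/2$, where $\Var e_n\leq2^{-n}V$. Put $\eta_{n+1}=(\eta_n-e_n)/4$. It has the same zero set as $\eta$, and $\Var\eta_{n+1}\leq2^{-n-1}V$. By Theorem~\ref{Tmain}, $3\eta_{n+1}$ is the KoSSF of a second pair, with trace norm
\[
c_n\leq C2^{-n/2}(V+\sqrt{VL}\,).
\]
Call its KrSSF $-\zeta_{n+1}$. Then $\|\zeta_{n+1}\|_{L^1}\leq c_n$, and $\zeta_{n+1}=0$ a.e.\ on $\{\eta=0\}$ by Lemma~\ref{L2.2}(b). So the construction continues.

The direct sum of the two pairs of step $n$ has KrSSF $\zeta_n-\zeta_{n+1}$ and KoSSF $\eta_n-\eta_{n+1}$. Hence the direct sum over all $n$ has KrSSF $\xi$ and KoSSF $\eta$. Its trace norm is at most $\|\xi\|_{L^1}+2\sum_nc_n$, and $\sigma(B)$ lies in the convex hull of $\supp\eta$.
\end{proof}

\section{Unbounded Operators and the Ideals $\calI_p$, $p<1$}\label{s7}

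By a \emph{stretching} we mean a Lipschitz map $\theta:\bbR\to\bbR$ with $1\leq\theta'\leq2$ a.e. The classes $\BV$ and $\BVc$, and all the integrability conditions on $M\eta$ met above, are preserved by $\eta\mapsto\eta\circ\theta^{-1}$.

\begin{theorem}\label{Tneg}
Let $0<p\leq1$. There are a pair with $0\leq X\in\calI_p$ and a stretching $\theta$ such that $\eta\circ\theta^{-1}$ is not the KoSSF of any pair with difference in $\calI_p$. If $p<1$, the first pair can be taken bounded.
\end{theorem}

\begin{remark}
In particular, not every element of $\BV$ is the KoSSF of a pair, and $\eta(\calI_p)\neq\BVc$ for $p<1$.
\end{remark}

We need a local form of \eqref{2.6}. Let $J(x,y)=[x-y,x+y]$. Given a pair and $x\in\bbR$, put
\[
a(y)=2\int_{J(x,y)}\eta\,d\lambda,\qquad q(y)=\|E_B(J(x,y))XE_B(J(x,y))\|_2^2 .
\]

\begin{lemma}\label{L7.2}
If $\|X\|_1\leq t$, $y\geq1$, and $\Lambda>1$, then
\[
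a(y)\leq q(\Lambda y)+\delta,\qquad q(y)\leq a(\Lambda y)+\delta,\qquad\delta=\frac{6t^2+t^3}{\sqrt{\log\Lambda}} .
\]
\end{lemma}

\begin{proof}
Let $\omega_y(\lambda)=-iy/(\lambda-x-iy)$ and $\varepsilon_y=|\omega_y-\chi_{J(x,y)}|$. Then $|\omega_y|\leq1$ and $\varepsilon_y(\lambda)\leq\min(|\lambda-x|/y,\,y/|\lambda-x|)$. So
\begin{equation}\label{7.1}
\int_0^\infty\varepsilon_y(\lambda)^2\,\frac{dy}y\leq1\quad\text{for all }\lambda .
\end{equation}
By \eqref{2.5} at $z=x+iy$,
\[
2\int_\bbR\omega_y^3\,\eta\,d\lambda=\tr(\omega_y(B)X\omega_y(A)X\omega_y(B)).
\]
Since $\|\omega_y(A)-\omega_y(B)\|\leq t/y$, replacing $A$ by $B$ here costs at most $t^3/y$. Replacing each $\omega_y$ by $\chi_{J(x,y)}$ then gives
\[
|a(y)-q(y)|\leq6\int_\bbR\varepsilon_y\eta\,d\lambda+3t\|\varepsilon_y(B)X\|_2+t^3/y .
\]
By \eqref{7.1}, \eqref{2.6}, and the spectral theorem, the three terms have norms at most $3t^2$, $3t^2$, and $t^3$ in $L^2([1,\infty);dy/y)$. So $|a-q|\leq\delta$ at some point of $[y,\Lambda y]$. Since $a$ and $q$ are nondecreasing, the lemma follows.
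\end{proof}

\begin{proposition}\label{P7.3}
For every $t\geq1$, there are a matrix pair, with $X$ a rank one projection, and a stretching $\theta$ such that every pair $(\tilde A,\tilde B)$ with KoSSF $\eta\circ\theta^{-1}$ has $\|\tilde A-\tilde B\|_1>t$.
\end{proposition}

\begin{proof}
Fix an integer $D>10^5t^4$. Let $\Lambda>2$ and $R=\Lambda^8$. Below, $o(1)$ refers to $\Lambda\to\infty$, with bounds depending only on $t$ and $D$.

\emph{Step 1: the pair.}
For a word $v\in\{0,1\}^n$, $0\leq n\leq D$, put $x_v=\sum_{j=1}^nv_jR^{D+1-j}$ and $r_n=R^{D-n}$. Let $B$ be diagonal with eigenvalues $x_w$, $w\in\{0,1\}^D$. Let $X$ be the projection onto the vector with all entries $2^{-D/2}$. If $w$ extends $v$, then $|x_w-x_v|\leq2r_n$. Otherwise, $|x_w-x_v|\geq Rr_n/2$. So at $x=x_v$, we have $q(y)=4^{-n}$ for $\Lambda r_n\leq y\leq\Lambda^7r_n$. By Lemma~\ref{L7.2},
\begin{equation}\label{7.2}
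2\int_{J(x_v,y)}\eta\,d\lambda=4^{-n}+o(1),\qquad\Lambda^2r_n\leq y\leq\Lambda^6r_n .
\end{equation}

\emph{Step 2: the stretching.}
Let $J_v=J(x_v,\Lambda^2r_n)$. For $n<D$, $J_{v0}$ and $J_{v1}$ are disjoint subsets of $J_v$. Let $\kappa_n=1$ for even $n$ and $\kappa_n=2$ for odd $n$. On $J_\emptyset$, put $\theta'(\lambda)=\kappa_n$, where $n$ is the length of the longest $v$ with $\lambda\in J_v$. Elsewhere, put $\theta'=1$. By \eqref{7.2} and downward induction,
\[
2\int_{J_v}\theta'\eta\,d\lambda=4^{-n}\beta_n+o(1),\qquad\beta_D=\kappa_D,\quad\beta_n=\tfrac12(\kappa_n+\beta_{n+1}).
\]
All $\beta_n$ lie in $[1,2]$, so $|\beta_n-\kappa_n|\leq\frac12$. Therefore,
\begin{equation}\label{7.3}
|\beta_n-\beta_{n+1}|=\tfrac12|\kappa_n-\beta_{n+1}|\geq\tfrac14 .
\end{equation}
For $\Lambda^3r_n\leq y\leq\Lambda^5r_n$, the set $\theta^{-1}(J(\theta(x_v),y))$ lies between $J_v$ and $J(x_v,\Lambda^6r_n)$. So for such $y$, \eqref{7.2} gives
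\[
2\int_{J(\theta(x_v),y)}\eta\circ\theta^{-1}\,d\lambda=4^{-n}\beta_n+o(1).
\]

Suppose that $\eta\circ\theta^{-1}$ is the KoSSF of a pair $(\tilde B+\tilde X,\tilde B)$ with $\|\tilde X\|_1\leq t$. Put
\[
\tilde J_v=J(\theta(x_v),\Lambda^4r_n),\qquad S_v=|\tilde X|^{1/2}E_{\tilde B}(\tilde J_v)|\tilde X|^{1/2}.
\]
Again $\tilde J_{v0}$ and $\tilde J_{v1}$ are disjoint subsets of $\tilde J_v$, so $S_{v0}+S_{v1}\leq S_v$. Let $U=\sgn\tilde X$ and $\mathcal Q(Y)=\tr(UYUY)$. Then $\mathcal Q(S_v)=\|E_{\tilde B}(\tilde J_v)\tilde XE_{\tilde B}(\tilde J_v)\|_2^2$, and Lemma~\ref{L7.2} gives
\begin{equation}\label{7.4}
\mathcal Q(2^nS_v)=\beta_n+o(1).
\end{equation}

\emph{Step 3: the contradiction.}
We use a standard stopping time argument for martingale square functions (cf.\ \cite{Bu}). Choose $w\in\{0,1\}^D$ uniformly at random. Let $Y_n=2^nS_{w_1\dots w_n}$, and let $\mathbb E_n$ be the conditional expectation given $w_1,\dots,w_n$. Then $H_n=Y_n-\mathbb E_nY_{n+1}\geq0$, and
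\[
Z_n=Y_n+\sum_{k<n}H_k
\]
is a martingale of positive operators with $\tr Z_0\leq t$. By positivity, $\tr Z_{n+1}\leq2\tr Z_n$.

Stop $Z_n$ when its trace first exceeds $2t$. By Doob's inequality, this happens with probability at most $\frac12$. The stopped martingale is bounded by $4t$ in $\calI_2$, and its increments are orthogonal. So the expected sum of their squared norms is at most $16t^2$. Hence there is a $w$ for which
\[
\tr Z_n\leq2t\ \text{ for all }n,\qquad\sum_n\|Z_{n+1}-Z_n\|_2^2\leq32t^2 .
\]
For this $w$, we have $\|Y_n\|_2\leq2t$ and $\sum_n\|H_n\|_2\leq2t$. So $\sum_n\|Y_{n+1}-Y_n\|_2^2\leq72t^2$. For $\Lambda$ large, \eqref{7.3} and \eqref{7.4} give
\[
\tfrac18\leq|\mathcal Q(Y_{n+1})-\mathcal Q(Y_n)|\leq4t\|Y_{n+1}-Y_n\|_2,\qquad0\leq n<D .
\]
Squaring and summing yields $D\leq64\cdot16\cdot72\,t^4$, contrary to the choice of $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tneg}]
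For $m\in\bbN$, take the pair and the stretching $\theta_m$ of Proposition~\ref{P7.3} with $t=2^{m/p}$. Let $\ell_m$ be the length of a bounded open interval containing both spectra. Choose $N_m\in\bbN$ and $c_m>0$ with $N_mc_m^p=2^{-m}$. If $p<1$, take $N_m$ so large that $N_mc_m\ell_m\leq2^{-m}$.

Scale the $m$th pair by $c_m$ and make $N_m$ copies. Translate all the copies, for all $m$, so that their intervals follow one another without overlapping. The direct sum has $X\geq0$ and $\|X\|_p^p=\sum_mN_mc_m^p=1$. It is bounded if $p<1$. Define $\theta'$ on each interval by rescaling the corresponding $\theta_m'$, and put $\theta'=1$ elsewhere.

Suppose that $\eta\circ\theta^{-1}$ is the KoSSF of a pair with difference $\tilde X\in\calI_p$. This function vanishes on an open interval on either side of each of its pieces. By Lemma~\ref{L2.2}(a), the pair has mutually orthogonal direct summands whose KoSSFs are these pieces. By Proposition~\ref{P7.3} and scaling, each of the $N_m$ summands of type $m$ has trace norm, and hence $\calI_p$-quasinorm, at least $2^{m/p}c_m$. Thus $\|\tilde X\|_p^p\geq\sum_m2^mN_mc_m^p=\infty$, a contradiction.
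\end{proof}

\section{Open Problems}\label{s8}

By Theorem~\ref{Tneg}, any answer to the following questions must involve more than bi-Lipschitz invariant properties of $\eta$. Theorem~\ref{T3.1} suggests looking for conditions on $\Phi_\eta$.

\begin{question}
Which $\eta\in\BV$ with $|\{\eta>0\}|=\infty$ are KoSSFs of trace class perturbations of unbounded operators?
\end{question}

\begin{question}
What is $\eta(\calI_p)$ for $0<p<1$?
\end{question}

\end{document}
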